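\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{informal}{Theorem}
\newtheorem*{problem}{Gas Sampling}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathrm O}
\newcommand{\LL}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wF}{\widetilde F}
\DeclareMathOperator{\re}{Re}

\title{A Multipole-Based Approach for Sampling Two-Dimensional Coulomb Gases in Nearly Linear Time}
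\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give an algorithm that samples the two-dimensional Coulomb gas with $N$ particles, at any inverse temperature $0<\beta\le2$ and in any $C^2$ confining potential, to total variation error $\eps$ in expected time $\OO(N\log^{10}(N/\eps))$. It uses neither a matrix model nor determinantal formulas. It runs the heat-bath chain, which mixes in about $N\log N$ steps but changes its conditional density throughout the plane at every step. We store this density in a tree of local expansions that is refreshed only where the field has changed appreciably. The main point of the analysis is that the number of refreshes is controlled by the Coulomb energy of the increments of the chain. As a consequence, for every $\beta>0$, the heat-bath dynamics on an arbitrary weighted finite subset of the plane can be simulated exactly at polylogarithmic amortized cost per step.
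\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional Coulomb gas consists of $N$ particles that repel one another logarithmically and are held together by an external potential. At $\beta=2$ it describes the eigenvalues of Ginibre and random normal matrices, and for general $\beta$ it is the one-component plasma of statistical physics \cite{Gin,Ser}. Much of what is believed about it comes from simulation. On the real line, and for the classical potentials, the tridiagonal models of \cite{DE} reduce simulation to $\OO(N)$ independent random variables. No such model is known in the plane, and the published samplers with an accuracy guarantee take at least quadratic time; see Section~\ref{sec:review}.

In this paper we show that nearly linear time suffices for every $\beta\le2$ and every $C^2$ confining potential. Since the output consists of $N$ points, this is optimal up to logarithmic factors. The same method samples the gas on any finite set of weighted sites.

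The proofs combine three ingredients. The first is the rapid mixing of the heat-bath chain for $\beta\le2$, which follows from the theory of log-concave polynomials \cite{ALOV,CGM}. The second is the exponential convergence of local expansions of the logarithmic kernel, as in the fast multipole method \cite{GR}. The third, which is new, is an amortized analysis. It charges the work of updating these expansions to the Dirichlet energy of the increments of the chain, and bounds that energy without assuming that the chain is in equilibrium.

\subsection{The model and problem formulation}

Consider the probability density on $\C^N$ given by
\begin{equation}\label{eq:gas}
 \rho(z_1,\dots,z_N)\ \propto\ \prod_{i<j}|z_i-z_j|^{\beta}\prod_{i=1}^N e^{-NV(z_i)} .
\end{equation}
The complex Ginibre ensemble is the case $\beta=2$, $V(z)=|z|^2$. We impose only the usual growth condition and mild smoothness.

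\begin{assumption}\label{as:V}
The potential $V$ is in $C^2(\C)$ and $\liminf_{|z|\to\infty}V(z)/\log|z|>\beta$.
\end{assumption}

In particular, nothing is assumed about the shape, connectivity or boundary regularity of the support of the equilibrium measure.

We also consider the discrete gas. Let $\Omega\subset\C$ be a set of $n$ sites, let $v:\Omega\to\R$ be arbitrary, and let $2\le N<n$. For $X\subset\Omega$ with $|X|=N$, set
\begin{equation}\label{eq:disc}
 \pi(X)\ \propto\ \prod_{\{x,y\}\subset X}|x-y|^\beta\prod_{x\in X}e^{v(x)} .
\end{equation}

Running time is measured in real arithmetic. An arithmetic operation, a comparison, a square root, an exponential, a logarithm, a uniform random variable and an evaluation of $V$ or $v$ each have unit cost. We do not analyze rounding errors. The finitely many constants attached to $V$ in Section~\ref{sec:weighted} are assumed known to the algorithm.

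\begin{problem}
Given $\beta$, $V$, $N$ and $\eps$, generate a point of $\C^N$ whose law is within total variation distance $\eps$ of \eqref{eq:gas}, using $N\operatorname{polylog}(N/\eps)$ operations.
\end{problem}

\subsection{An overview of our approach}

A step of the heat-bath chain deletes a random particle and inserts a new one according to its conditional density. The logarithm of this density is the electrostatic potential of the remaining particles plus the external field. Evaluating it at one point is cheap. Drawing from it requires knowing its mass on every part of the plane, and all these masses change at every step.

We keep approximate masses on a hierarchy of squares. Each square holds a polynomial representing the change of the field that it has not yet passed to its subsquares. The square passes the polynomial down, an operation we call a \emph{push}, only when the polynomial is no longer nearly constant on the square. The stored masses are then correct up to a constant factor, and rejection sampling removes the remaining error.

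The difficulty is to count pushes. One particle changes the field on a square of side $r$ at distance $d$ by a function with oscillation about $r/d$. Summed over all squares of side $r$ in the unit square this is of order $1/r$, so the triangle inequality loses a power of $N$. We use cancellation instead. If $\xi$ is the net charge moved during $m$ steps, then the number of squares of a given size on which its field oscillates appreciably is bounded, up to logarithms, by $m$ plus the Coulomb energy of $\xi$. The energy decrease of the chain shows that this Coulomb energy is on average $m$ times a logarithm. Both facts hold for every $\beta>0$.

For \eqref{eq:gas}, the particles live on a very fine grid $\Omega$, while masses are stored only on a coarse grid $\Lambda$ of $\OO(N)$ sites. Schematically, the method is
\[
 (V,\beta)\ \xrightarrow{\ \text{discretize}\ }\ \Lambda\subset\Omega\ \xrightarrow{\ \text{anneal on }\Lambda\ }\ X_0\ \xrightarrow{\ \text{heat-bath on }\Omega\ }\ X_T\ \xrightarrow{\ \text{jitter}\ }\ (z_1,\dots,z_N).
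\]
Theorems~\ref{thm:dyn}, \ref{thm:anneal}, \ref{thm:disc} and \ref{thm:main} can be summarized as follows.

\begin{informal}[Informal]
For $0<\beta\le2$, the gas \eqref{eq:gas} can be sampled to total variation error $\eps$ in expected time $\OO(N\log^{10}(N/\eps))$, and the discrete gas \eqref{eq:disc} in expected time $n$ times logarithmic factors. For every $\beta>0$, a configuration of nearly minimal energy and $T$ exact heat-bath steps from it can be generated in expected time $n+T$ times logarithmic factors.
\end{informal}

We do not obtain a sampler for $\beta>2$, because we have no mixing bound there; see Remark~\ref{rem:beta}.

\subsection{Review and discussion of other approaches to sampling Coulomb gases}\label{sec:review}

Earlier methods fall into three groups.

\begin{itemize}
\item \textbf{Matrix models and determinantal algorithms.} A Ginibre matrix can be diagonalized in $\OO(N^3)$ operations, or in nearly matrix multiplication time \cite{BGKS}. The non-Hermitian tridiagonal model of \cite{MT} has an extra factor in its eigenvalue density and does not give \eqref{eq:gas}. For $\beta=2$ one can also use the sequential algorithm of \cite{HKPV}, whose linear algebra costs $\OO(N^3)$. It is adapted to the Ginibre process in \cite{DFV,DM,LR}. The sampler of \cite{ALV} for discrete determinantal processes costs at least an $N\times N$ matrix product. These methods are confined to $\beta=2$.

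\item \textbf{Markov chains.} Hybrid Monte Carlo for Coulomb gases is studied numerically in \cite{CF}, and a Gibbs sampler on Jacobi matrices for gases on the line in \cite{GBV}. The spectral gap of the continuous-time Langevin dynamics of the Ginibre gas was found in \cite{Cha,Suz}. Polynomial mixing of single-particle chains for determinantal measures was proved in \cite{AOR,RO}. The results of \cite{ALOV,CGM} give about $N\log N$ heat-bath steps for all $\beta\le2$. Recomputing the field at each step then samples \eqref{eq:disc} in time $nN$, up to logarithms.

\item \textbf{Fast electrostatics for Monte Carlo.} Multipole-type methods evaluate the energy change of one proposed move in logarithmic time \cite{SGM,GJLZ}, and we use the same device. They do not say where to propose the move. In the rejection-free method of \cite{SGMT}, all rates are recomputed after each move, at linear cost.
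\end{itemize}

The closest earlier work is therefore \cite{ALOV,CGM}. We are not aware of a published subquadratic sampler for \eqref{eq:gas} at any $\beta>0$. The plan of pairing the heat-bath chain with a dynamic data structure was used for spanning trees in \cite{ALOVV}.

\subsection{Organization of the paper and some conventions}

Section~\ref{sec:alg} states the algorithms. Section~\ref{sec:tree} establishes the deterministic properties of the tree. Section~\ref{sec:energy} contains the estimates on the gas. Section~\ref{sec:pilot} bounds the number of pushes, and Section~\ref{sec:main} proves the sampling theorems. Two elementary lemmas are proved in the appendix.

We identify $\C$ with $\R^2$, write $\D(c,r)$ for the open disc, and identify a finite set with its counting measure. Implied constants depend only on an upper bound for $\beta$, except in statements about \eqref{eq:gas}, where they may depend on $\beta$ and $V$.

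\section{The heat-bath iteration and our proposed algorithms}\label{sec:alg}

This section describes the chain, the subroutines that maintain its conditional density, and the sampler built from them.

\subsection{The heat-bath chain}

A similarity of the plane does not change \eqref{eq:disc}. We therefore assume that $\Omega\subset[0,\frac12)^2$, and fix an integer $J\ge1$ such that distinct sites are at distance at least $4\Delta$, where $\Delta=8^{-J}$. Then $n\le64^J$. Let $v_*$ be an upper bound for $\max v-\min v$, and put
\begin{equation}\label{eq:params}
 \ell=\log\frac2\Delta,\qquad \Theta=2+\beta N^2\ell+Nv_*+N\log n,\qquad T_\eps=\lceil N\log(\Theta/\eps^2)\rceil .
\end{equation}
For a finite set $Y$ define
\[
 F_Y(z)=e^{v(z)}\prod_{y\in Y}|z-y|^\beta .
\]
Given $X_t$, the heat-bath chain deletes a uniformly random particle, leaving $Y=X_{t+1/2}$. It then inserts a site $z\in\Omega$ chosen with probability proportional to $F_Y(z)$, which gives $X_{t+1}$.

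\subsection{Subroutines: a lazy tree of local expansions}

For $0\le j\le J$, tile $[0,1)^2$ by half-open squares of side $8^{-j}$, called the squares of level $j$. A square $Q$ has center $c_Q$, side $r_Q$ and, if $j\ge1$, a parent $Q^+$. Let $3Q$ be the concentric half-open square of side $3r_Q$. A particle $x$ is \emph{assigned} to a square $Q$ of level $j\ge1$ if $x\in3Q^+\setminus3Q$. Each particle is assigned to at most $576$ squares of each level.

Let $\delta=1/J$, and let $p$ be the least positive integer with
\begin{equation}\label{eq:p}
 \beta N2^{-p}\le\min\{1/N,\ \delta/10\},
\end{equation}
so that $p=\OO(J)$. For $x\notin3Q$ put
\[
 \psi_{x,Q}(z)=\beta\log|x-c_Q|-\beta\sum_{k\ge1}\frac1k\Big(\frac{z-c_Q}{x-c_Q}\Big)^k ,
\]
and let $\phi_{x,Q}$ be its truncation at degree $p$. For $g(z)=\sum_{k\ge0}a_k(z-c_Q)^k$ define the seminorm
\[
 \|g\|_Q=\sum_{k\ge1}k|a_k|\big(\tfrac34r_Q\big)^k .
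\]

Fix a set $\Lambda\subset\Omega$ of monitored sites. The squares that meet $\Lambda$ are called \emph{nodes}. Nodes of level $J$ are \emph{leaves}, and the others are \emph{internal}. Each leaf contains exactly one site. For the current set of particles $Y$ we store the following data.

\begin{enumerate}
\item For each square $Q$, the sum $f_Q$ of $\phi_{x,Q}$ over the $x\in Y$ assigned to $Q$. These sums and the set $Y$ are kept in a tree of squares created on demand, so a lookup costs $\OO(J)$.
\item For each node $Q$, a \emph{pending polynomial} $P_Q$ of degree at most $p$, expanded about $c_Q$. To \emph{push} an internal node $Q$ is to add $P_Q$ to $P_{Q'}$ for every child node $Q'$, and then set $P_Q=0$.
\item For each node $Q$, a mass $Z_Q$ given by
\begin{equation}\label{eq:Z}
 Z_Q=\begin{cases} e^{v(\lambda)+\re P_Q(\lambda)}\mathbf 1_{\lambda\notin Y},& Q\text{ the leaf containing }\lambda\in\Lambda,\\[2pt] e^{\re P_Q(c_Q)}\sum_{Q'\text{ child node}}Z_{Q'},& Q\text{ internal}.\end{cases}
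\end{equation}
\end{enumerate}

For $\lambda\in\Lambda$, let $\wF(\lambda)$ be the mass of its leaf multiplied by $e^{\re P_Q(c_Q)}$ for each internal node $Q\ni\lambda$. The mass of the root is $Z=\sum_\Lambda\wF$. Descending from the root, and choosing each child with probability proportional to its mass, draws $\lambda$ with probability $\wF(\lambda)/Z$.

To \emph{initialize}, compute the $f_Q$, set $P_Q=f_Q$ at every node, push all internal nodes from the root down, and compute the masses. Algorithm~\ref{alg:update} then maintains the data. Algorithm~\ref{alg:test} is an exact rejection test of the squeeze type \cite{Dev}.

\renewcommand{\thealgorithm}{SR.1}
\begin{algorithm}[H]
\caption{Update subroutine}\label{alg:update}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A site $x$ to be inserted in, or deleted from, $Y$.
\State Update $Y$. For each square $Q$ to which $x$ is assigned, add (on insertion) or subtract (on deletion) $\phi_{x,Q}$ in $f_Q$, and also in $P_Q$ if $Q$ is a node.
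\For{$j=1,\dots,J-1$}
\State Push each node $Q$ of level $j$ for which $P_Q$ has changed in this call and $\|P_Q\|_Q>\delta$.
\EndFor
\State Recompute \eqref{eq:Z}, from the leaves up, at all changed nodes, at the leaf of $x$ if $x\in\Lambda$, and at their ancestors.
\end{algorithmic}
\end{algorithm}

\renewcommand{\thealgorithm}{SR.2}
\begin{algorithm}[H]
\caption{Acceptance subroutine}\label{alg:test}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A point $z$ and a number $B>0$.
\State Reject if $z\notin\Omega\setminus Y$. Otherwise draw $u$ uniformly from $(0,1)$ and set $\widehat U(z)=v(z)+\sum_{Q\ni z}\re f_Q(z)$.
\State If $|\log(uB)-\widehat U(z)|>1/N$, accept if and only if $\log(uB)<\widehat U(z)$.
\State Otherwise compute $F_Y(z)$ directly, and accept if and only if $uB<F_Y(z)$.
\end{algorithmic}
\end{algorithm}

\subsection{Pilot algorithms: exact simulation and annealing}

Algorithm~\ref{alg:dyn} simulates the chain given an \emph{envelope}, that is, a finitely supported function $B\ge0$, computed from the tree, with $B\ge F_Y$ on $\Omega$. The \emph{standard choice} is $\Lambda=\Omega$ and $B=e^2\wF$, which is an envelope by Lemma~\ref{lem:tree}. The cost of the simulation depends on the energy of $X_0$, and Algorithm~\ref{alg:anneal} supplies a start of low energy.

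\renewcommand{\thealgorithm}{P.1}
\begin{algorithm}[H]
\caption{Heat-bath simulation}\label{alg:dyn}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $\Lambda\subset\Omega$, parameters $(\beta,v)$, an envelope $B$, a set $X_0$ and an integer $T$.
\State Initialize the tree for $X_0$.
\For{$t=0,\dots,T-1$}
\State Delete a uniformly random particle of $X_t$ with Algorithm~\ref{alg:update}.
\State Draw points $z$ with probability proportional to $B(z)$ until Algorithm~\ref{alg:test} accepts $(z,B(z))$.
\State Insert $z$ with Algorithm~\ref{alg:update}, obtaining $X_{t+1}$.
\EndFor
\State \Return $X_T$.
\end{algorithmic}
\end{algorithm}

\renewcommand{\thealgorithm}{P.2}
\begin{algorithm}[H]
\caption{Annealing}\label{alg:anneal}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A set of sites, parameters $(\beta,v)$ and an integer $N$.
\State Let $X$ be any $N$ sites, and set $s=\lceil\log_2\Theta\rceil$.
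\For{$i=0,\dots,s$}
\State Replace $X$ by the result of $2N$ steps of Algorithm~\ref{alg:dyn} started at $X$, with the standard choice and parameters $(2^{i-s}\beta,2^{i-s}v)$.
\EndFor
\State \Return $X$.
\end{algorithmic}
\end{algorithm}

\subsection{Proposed method for gas sampling}

Let $a=N^{-1/2}$ and $K=\lceil\log_2N\rceil$. In Section~\ref{sec:weighted} we fix constants $R$ and $h_0$, and a number $h$ polynomially small in $N/\eps$ with $h_0/h\in\Z$. Set
\begin{equation}\label{eq:grids}
 S=[-R,R]^2,\qquad \Lambda=S\cap h_0a\Z^2,\qquad \Omega=S\cap ha\Z^2,\qquad v=-NV .
\end{equation}
The set $\Omega$ is never listed. The tree is built on a rescaled copy of it, which multiplies $F_Y$ by a factor independent of $z$. For $z\in ha\Z^2$ we use the envelope
\begin{equation}\label{eq:B}
 B(z)=2e^2\Big(\sum_{\lambda\in\Lambda:\ |\lambda-z|_\infty\le Ka}\wF(\lambda)+\frac ZN\mathbf 1_{z\in\Omega}\Big),
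\end{equation}
where $|\cdot|_\infty$ is the maximum norm on $\R^2$.

\renewcommand{\thealgorithm}{P.3}
\begin{algorithm}[H]
\caption{Gas sampling procedure}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $\beta$, $V$, $N$ and $\eps$.
\State Run Algorithm~\ref{alg:anneal} on the sites $\Lambda$ of \eqref{eq:grids}, obtaining $X_0$.
\State Run Algorithm~\ref{alg:dyn} on $\Lambda\subset\Omega$ from $X_0$, with the envelope \eqref{eq:B} and $T=T_{\eps/2}$.
\State Order the points of $X_T$ at random, and add to each an independent uniform point of $[-\frac{ha}2,\frac{ha}2)^2$.
\State \Return the resulting point of $\C^N$.
\end{algorithmic}
\end{algorithm}

\section{Local expansions and the lazy tree}\label{sec:tree}

We first record the properties of the seminorm, and then show that the stored data are accurate and that each push is caused by a real change of the field.

\begin{lemma}\label{lem:norm}
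Let $Q$ have center $c$ and side $r$, and let $g$ be holomorphic on $\D(c,r)$.
\begin{enumerate}
\item[(a)] For $z\in Q$ we have $|g(z)-g(c)|\le\|g\|_Q$.
\item[(b)] If $Q'$ is a child of $Q$, then $\|g\|_{Q'}\le\frac18\|g\|_Q$.
\item[(c)] We have $\|g\|_Q^2\le\int_{\D(c,r)}|g'|^2$.
\item[(d)] If $x\notin3Q$, then $\re\psi_{x,Q}(z)=\beta\log|z-x|$ on $\D(c,r)$, and
\[
 \|\psi_{x,Q}\|_Q\le\frac{2\beta r}{|x-c|},\qquad \|\psi_{x,Q}-\phi_{x,Q}\|_Q\le\beta2^{-p}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

The sets $3Q$ decrease along each branch of the hierarchy. Hence the particles assigned to $Q$ or to one of its ancestors are exactly those of $Y\setminus3Q$, and each occurs once.

For a node $Q$, let $C_Q$ be the sum of all polynomials that $Q$ has pushed so far, including during initialization. Then
\begin{equation}\label{eq:conserve}
 C_Q+\sum_{A\supseteq Q}P_A=\sum_{A\supseteq Q}f_A ,
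\end{equation}
where $A$ runs over $Q$ and its ancestors. Indeed, this holds before the first push. Step~1 of Algorithm~\ref{alg:update} changes both sides equally, and no push changes either side. Moreover, since pushes are performed from the top down,
\begin{equation}\label{eq:inv}
 \|P_Q\|_Q\le\delta\quad\text{at every internal node, after initialization and after every update.}
\end{equation}

\begin{lemma}\label{lem:tree}
Suppose that $|Y|\le N$. After initialization and after every update:
\begin{enumerate}
\item[(a)] $e^{-2}F_Y\le\wF\le e^2F_Y$ on $\Lambda$.
\item[(b)] For $z\in\Omega$ and $B\ge F_Y(z)$, Algorithm~\ref{alg:test} accepts with probability exactly $F_Y(z)/B$, at expected cost $\OO(J^2)$.
\end{enumerate}
Initialization costs $\OO((|\Lambda|+N)J^3)$, and an update with $m$ pushes costs $\OO((1+m)J^2)$. Evaluating $\wF$ at a site, or drawing from it, costs $\OO(J^2)$.
\end{lemma}
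\begin{proof}
Let $z\in\Omega\setminus Y$, and let $Q$ be the square of level $J$ containing $z$. Every point of $3Q$ is within $2\sqrt2\Delta<4\Delta$ of $z$, so $3Q$ contains no particle. Thus each particle is assigned to exactly one square containing $z$. By Lemma~\ref{lem:norm}(a,d) and \eqref{eq:p},
\begin{equation}\label{eq:Uhat}
 |\widehat U(z)-\log F_Y(z)|\le\beta N2^{-p}\le1/N .
\end{equation}
Hence Algorithm~\ref{alg:test} accepts precisely when $uB<F_Y(z)$. Its third step costs $\OO(N)$ and is reached with probability at most $2/N$. This proves (b).

Leaves never push, so \eqref{eq:conserve} gives $\widehat U(\lambda)=v(\lambda)+\sum_{Q\ni\lambda}\re P_Q(\lambda)$ for $\lambda\in\Lambda\setminus Y$. By \eqref{eq:inv} and Lemma~\ref{lem:norm}(a), this differs from $\log\wF(\lambda)$ by at most $J\delta=1$. Together with \eqref{eq:Uhat} this proves (a), since both $\wF$ and $F_Y$ vanish on $Y$.

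There are at most $(J+1)|\Lambda|$ nodes. A particle is assigned to $\OO(J)$ squares. A push re-expands a polynomial of degree $p$ about at most $64$ centers, at cost $\OO(p^2)$. Each changed node costs $\OO(p+J)$ to test and to account for in Step~5. The bounds on the costs follow.
\end{proof}

Now let $(X_t)$, $t\in\frac12\Z\cap[0,T]$, be a trajectory of the chain. For a time interval $I=[s,t]$ define
\[
 \Psi_Q(t)=\sum_{x\in X_t\setminus3Q}\psi_{x,Q},\qquad \Psi_Q(I)=\Psi_Q(t)-\Psi_Q(s).
\]

\begin{lemma}\label{lem:push}
Suppose that the node $Q$ is pushed in the update producing $X_t$, and that its previous push occurred at time $s<t$, with initialization counted as time $0$. Then $\|\Psi_Q([s,t])\|_Q\ge\delta/2$.
\end{lemma}
\begin{proof}
At the end of each of the two updates $P_Q=0$. By \eqref{eq:inv} and Lemma~\ref{lem:norm}(b), at both times
\[
 \Big\|\sum_{A\supseteq Q}P_A\Big\|_Q\le\delta\sum_{i\ge1}8^{-i}=\frac\delta7 .
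\]
If $x$ is assigned to $A\supseteq Q$, then $\psi_{x,A}-\psi_{x,Q}$ is constant near $Q$. So Lemma~\ref{lem:norm}(b,d) and \eqref{eq:p} give $\|\sum_{A\supseteq Q}f_A-\Psi_Q\|_Q\le\delta/10$ at both times. Finally, $C_Q(t)-C_Q(s)$ is the polynomial pushed at time $t$, whose seminorm exceeds $\delta$. By \eqref{eq:conserve}, $\|\Psi_Q([s,t])\|_Q\ge\delta-\frac{2\delta}7-\frac{2\delta}{10}\ge\frac\delta2$.
\end{proof}

\section{Coulomb energy, mixing and weighted polynomials}\label{sec:energy}

Here we collect the estimates on the gas itself. Only Section~\ref{sec:mix} requires $\beta\le2$.

\subsection{The energy of the increments of the chain}

For $x,y\in\Omega$ put $k(x,y)=-\log|x-y|$ if $x\ne y$, and $k(x,x)=\ell$. Then $0\le k\le\ell$. For a signed measure $\xi$ on $\Omega$ let
\[
 \En(\xi)=\sum_{x,y}k(x,y)\xi(x)\xi(y),\qquad u_\xi(z)=\sum_x\xi(x)\log\max\{|z-x|,\Delta/2\}.
\]
These are the logarithmic energy and potential of the measure obtained by spreading each charge over a circle of radius $\Delta/2$. The circles bound disjoint discs. If $\xi$ has total mass zero, Green's formula therefore gives
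\begin{equation}\label{eq:green}
 \int_\C|\nabla u_\xi|^2=2\pi\En(\xi).
\end{equation}
For $|X|=N$ define
\[
 H(X)=\frac\beta2\En(X)-\sum_{x\in X}v(x),\qquad U_X(y)=v(y)-\beta\sum_{x\in X}k(y,x).
\]
Then $\pi\propto e^{-H}$. Let $H_*=\min H$. Expanding the quadratic form gives
\begin{equation}\label{eq:breg}
 H(X')-H(X)=-\sum_{y\in X'\setminus X}U_X(y)+\sum_{x\in X\setminus X'}U_X(x)+\frac\beta2\En(X'-X).
\end{equation}
Set
\[
 M(X)=\max_{y\in\Omega\setminus X}U_X(y),\qquad G(X)=\frac1N\sum_{x\in X}\big(M(X)-U_X(x)\big)_+,\qquad \kappa=\log n+\beta\ell .
\]
The quantity $G$ plays the role of the duality gap in the method of Frank and Wolfe \cite{FW}. Note that $1\le\kappa=\OO(J)$.

\begin{lemma}\label{lem:drift}
For any two sets $X,X'$ of $N$ sites,
\begin{equation}\label{eq:gap}
 0\le\frac\beta2\En(X'-X)\le H(X')-H(X)+\sum_{x\in X\setminus X'}\big(M(X)-U_X(x)\big)_+ .
\end{equation}
Moreover, the heat-bath chain satisfies $\E[H(X_{t+1})\mid X_t]\le H(X_t)-G(X_t)+\kappa$.
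\end{lemma}
\begin{proof}
The sets $X'\setminus X$ and $X\setminus X'$ have the same size, and $U_X\le M(X)$ on the first. So \eqref{eq:gap} follows from \eqref{eq:green} and \eqref{eq:breg}.

Let $X_t=X$, and suppose that $x$ is deleted. The new state ranges over at most $n$ sets, with probabilities proportional to $e^{-H}$. This law has entropy at most $\log n$, so the mean of $H$ under it is at most $\log n$ plus the minimum of $H$ over those sets. One of them is $X$. Another is obtained by inserting a maximizer $y$ of $U_X$ on $\Omega\setminus X$. Since $\En(\delta_y-\delta_x)\le2\ell$, \eqref{eq:breg} shows that its energy is at most $H(X)-(M(X)-U_X(x))+\beta\ell$. The minimum is therefore at most $H(X)-(M(X)-U_X(x))_++\beta\ell$. Now average over $x$.
\end{proof}

The next proposition is the key estimate. For a stationary reversible chain, a bound of this kind follows from the Markov type $2$ property of Hilbert space \cite{Ball}. We need it from an arbitrary start.

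\begin{proposition}\label{prop:inc}
Let $D_t=\E H(X_t)-H_*$. Then $D_t\le e^{-t/N}D_0+\kappa N$ for all integers $t\ge0$. For integers $1\le m\le T$,
\begin{equation}\label{eq:inc}
 \frac1m\sum_{t=0}^{T-m}\E\,\En(X_{t+m}-X_t)\le\frac4\beta\,(D_0+\kappa T).
\end{equation}
\end{proposition}
\begin{proof}
Taking $X'$ to be a minimizer in \eqref{eq:gap} gives $H(X)-H_*\le NG(X)$. By Lemma~\ref{lem:drift}, $D_{t+1}\le(1-1/N)D_t+\kappa$, which proves the first claim.

Since $G\ge0$ and $D_t\ge0$, summing the drift inequality gives
\begin{equation}\label{eq:sums}
 \max_{t\le T}D_t\le D_0+\kappa T,\qquad \sum_{t=0}^{T-1}\E G(X_t)\le D_0+\kappa T .
\end{equation}
Given $X_t$, a particle of $X_t$ is absent from $X_{t+m}$ only if it is deleted in one of $m$ steps. This has probability at most $m/N$. Hence \eqref{eq:gap} yields
\[
 \frac\beta2\,\E\,\En(X_{t+m}-X_t)\le D_{t+m}-D_t+m\,\E G(X_t).
\]
Sum over $0\le t\le T-m$. The differences add up to at most $\sum_{t=T-m+1}^TD_t$, so \eqref{eq:sums} bounds the total by $2m(D_0+\kappa T)$.
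\end{proof}

\subsection{Mixing of the heat-bath chain}\label{sec:mix}

A polynomial with nonnegative coefficients is \emph{strongly log-concave} if it and all its nonzero partial derivatives are log-concave at the all-ones vector. We use the following two results.

\begin{theorem}[{\cite[Theorem 1.7]{ALOV}, \cite[Theorem 1 and (1)]{CGM}}]\label{thm:cited}
Let $\sum_Xc_X\prod_{x\in X}t_x$ be strongly log-concave, where $X$ runs over the $N$-subsets of a finite set and $c_X>0$.
\begin{enumerate}
\item[(a)] For $0\le\alpha\le1$, the polynomial with coefficients $c_X^\alpha$ is strongly log-concave.
\item[(b)] Let $\mu(X)\propto c_X$. Consider the chain that deletes a uniformly random element, and then adds an element with probability proportional to $\mu$ of the resulting set. From any start, its law is within total variation distance $\eps$ of $\mu$ after $N\big(\log\log\frac1{\min\mu}+\log\frac1{2\eps^2}\big)$ steps.
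\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:mix}
If $0<\beta\le2$, then from any start the law of $X_{T_\eps}$ is within total variation distance $\eps$ of $\pi$.
\end{lemma}
\begin{proof}
Let $\mathbf w_x=e^{v(x)/\beta}(1,x,\dots,x^{N-1})^{\mathsf T}$. By the Cauchy--Binet and Vandermonde formulas, the coefficient of $\prod_{x\in X}t_x$ in $\det(\sum_xt_x\mathbf w_x\mathbf w_x^*)$ is proportional to $\pi(X)^{2/\beta}$. This determinant is a real stable polynomial \cite{BB}, and hence strongly log-concave; see \cite[Section 1.3]{ALOV}. Apply Theorem~\ref{thm:cited}(a) with $\alpha=\beta/2$, and then (b). By \eqref{eq:params}, $\log(1/\min\pi)\le\max H-H_*+N\log n\le\Theta$.
\end{proof}

\subsection{Weighted polynomials and the two grids}\label{sec:weighted}

Suppose that Assumption~\ref{as:V} holds, that $N$ is sufficiently large depending on $\beta$ and $V$, and that $e^{-N}\le\eps\le\frac12$. Throughout this subsection, $F=|f|^\beta e^{-NV}$, where $f$ is any nonzero polynomial of degree less than $N$. This includes $F_Y$ for $|Y|=N-1$.

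Choose $c_0>0$ and $R\ge2$ such that $(R-1)^{c_0}\ge8$ and
\[
 V(z)-\beta\log|z|-\max_{|\zeta|\le1}V(\zeta)\ge c_0\log|z|\qquad\text{for }|z|\ge R-1 .
\]
The maximum principle gives $|f(z)|\le|z|^N\max_{|\zeta|\le1}|f(\zeta)|$ for $|z|\ge1$. Therefore
\begin{equation}\label{eq:confine}
 F(z)\le|z|^{-c_0N}\|F\|_\infty\le8^{-N}\|F\|_\infty\qquad\text{for }|z|\ge R-1 .
\end{equation}
In particular, $F$ attains its maximum in $S=[-R,R]^2$. The following local estimates are standard in the study of planar gases; compare \cite{AR}.

\begin{lemma}\label{lem:local}
Let $\gamma=\min\{\beta,1\}$. There is $C_1=C_1(\beta,V)$ such that, for $z$ within distance $2$ of $S$ and $|z'-z|\le\eta a$ with $\eta\le1$,
\[
 F(z)\le\frac{C_1}{a^2}\int_{\D(z,a)}F,\qquad |F(z')-F(z)|\le C_1\eta^\gamma\sup_{\D(z,a)}F .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

Fix $h_0\le\frac14$ with $C_1(2h_0)^\gamma\le\frac12$. Let $h$ be the largest number with $h_0/h\in\Z$ and $4\pi C_1^2h^\gamma\le\eps/(8N)$. This determines the grids \eqref{eq:grids}. They satisfy $\Lambda\subset\Omega$ and $N<|\Lambda|=\OO(N)$, and $\log(1/h)=\OO(\log(N/\eps))$.

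\begin{lemma}\label{lem:env}
We have $\|F\|_\infty\le2\max_\Lambda F$. For $z\in S$,
\begin{equation}\label{eq:env}
 F(z)\le2\sum_{\lambda\in\Lambda:\ |\lambda-z|\le Ka}F(\lambda)+\frac2N\sum_{\lambda\in\Lambda}F(\lambda).
\end{equation}
\end{lemma}
\begin{proof}
Each $\zeta\in S$ is within $2h_0a$ of some $\lambda(\zeta)\in\Lambda$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:onestep}
 F(\zeta)\le F(\lambda(\zeta))+\tfrac12\sup_{\D(\zeta,a)}F .
\end{equation}
Taking $\zeta$ to be a maximizer of $F$ gives the first claim.

Let $\zeta_0=z$, and let $\zeta_{j+1}$ maximize $F$ on the closure of $\D(\zeta_j,a)$. Stop at the first index $j_*$ for which $j_*=K$ or $\zeta_{j_*}\notin S$. Iterating \eqref{eq:onestep},
\[
 F(z)\le\sum_{j<j_*}2^{-j}F(\lambda(\zeta_j))+2^{-j_*}F(\zeta_{j_*}).
\]
Here $|\lambda(\zeta_j)-z|\le(j+1)a\le Ka$. The last term is at most $\|F\|_\infty/N$, either because $2^{-K}\le1/N$ or by \eqref{eq:confine}. Now use the first claim.
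\end{proof}

Let $[z]$ be the point of $ha\Z^2$ with $z-[z]\in[-\frac{ha}2,\frac{ha}2)^2$, and put $F^\flat(z)=F([z])\mathbf 1_{[z]\in\Omega}$.

\begin{lemma}\label{lem:grid}
We have $\int_\C|F-F^\flat|\le\frac{\eps}{4N}\int_\C F$.
\end{lemma}
\begin{proof}
If $[z]\in\Omega$, the two parts of Lemma~\ref{lem:local} give $|F(z)-F^\flat(z)|\le C_1^2h^\gamma a^{-2}\int_{\D(z,2a)}F$. These $z$ contribute at most $4\pi C_1^2h^\gamma\int F\le\frac\eps{8N}\int F$.

If $[z]\notin\Omega$, then $|z|\ge R-1$. When $c_0N\ge3$, \eqref{eq:confine} shows that these $z$ contribute at most $2\pi R^28^{-N}\|F\|_\infty$. By Lemma~\ref{lem:local}, $\|F\|_\infty\le C_1N\int F$. Since $\eps\ge e^{-N}$, this contribution is at most $\frac\eps{8N}\int F$ for large $N$.
\end{proof}

\section{Analysis of the pilot algorithms}\label{sec:pilot}

We now combine Lemma~\ref{lem:push} with Proposition~\ref{prop:inc}. In this section $\beta>0$ is arbitrary, and $X_0$ may be random.

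\subsection{The number of pushes and analysis of Algorithm~\ref{alg:dyn}}

The dyadic decomposition below is the one used in the Rademacher--Menshov inequality, with a random shift.

\begin{theorem}\label{thm:push}
Let $T\ge2$ and $\LL\ge J+\log T$. For any $\Lambda\subset\Omega$, the expected number of pushes made by Algorithm~\ref{alg:update} along $T$ steps of the heat-bath chain is $\OO(\LL^6(D_0+\LL T))$.
\end{theorem}
\begin{proof}
Let $i_*=\lfloor\log_2T\rfloor$, and let $\sigma$ be uniform on $\{0,\dots,2^{i_*}-1\}$ and independent of the chain. Call a subinterval of $[0,T]$ \emph{basic} if it is a half-step $[t,t+\frac12]$ with $t\in\frac12\Z$, or if it has the form $[t,t+2^i]$ with $0\le i\le i_*$ and $t\equiv\sigma\pmod{2^i}$. Every subinterval of $[0,T]$ with endpoints in $\frac12\Z$ is a union of at most $2i_*+4$ non-overlapping basic intervals. Put
\[
 \theta=\frac{\delta}{2(2i_*+4)},\qquad\text{so that}\qquad\theta^{-2}=\OO(\LL^4).
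\]
Call a pair $(Q,I)$, with $Q$ a square and $I$ basic, \emph{active} if $\|\Psi_Q(I)\|_Q\ge\theta$. By Lemma~\ref{lem:push} and the triangle inequality, the interval between two successive pushes of $Q$ contains a basic $I$ for which $(Q,I)$ is active. For a fixed $Q$ these intervals do not overlap. So the number of pushes is at most the number of active pairs. We count these among the squares of one level, of side $r$.

First let $I$ be a half-step, in which the particle $x$ is inserted or deleted. Then $\Psi_Q(I)$ is $0$ or $\pm\psi_{x,Q}$. By Lemma~\ref{lem:norm}(d), an active square has $|x-c_Q|\le2\beta r/\theta$. There are $\OO(\theta^{-2})$ such squares, so all half-steps together contribute $\OO(T\theta^{-2})$.

Next let $I=[t,t+m]$ with $m=2^i$, and let $\xi=X_{t+m}-X_t$. This measure has total mass zero and is supported on at most $2m$ sites. At most $18m$ squares $Q$ have one of these sites in $3Q$. For any other $Q$ we have $\Psi_Q(I)=\sum_x\xi(x)\psi_{x,Q}$. Each site in this sum is at distance at least $r/2\ge\Delta/2$ from $\D(c_Q,r)$, so $\re\Psi_Q(I)=\beta u_\xi$ on that disc. By Lemma~\ref{lem:norm}(c),
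\[
 \|\Psi_Q(I)\|_Q^2\le\beta^2\int_{\D(c_Q,r)}|\nabla u_\xi|^2 .
\]
The discs $\D(c_Q,r)$ cover each point at most four times. By \eqref{eq:green}, the number of active squares for $I$ is at most
\[
 18m+8\pi\beta^2\theta^{-2}\,\En(X_{t+m}-X_t).
\]
For each $0\le t\le T-m$, the interval $[t,t+m]$ is basic with probability $1/m$. By \eqref{eq:inc}, the basic intervals of length $m$ therefore contribute at most $18T+32\pi\beta\theta^{-2}(D_0+\kappa T)$ in expectation.

Summing over the $i_*+1$ lengths and the $J$ levels, and using $\kappa=\OO(\LL)$, proves the theorem.
\end{proof}

\begin{theorem}\label{thm:dyn}
Let $\beta>0$, $T\ge2$ and $\LL\ge J+\log T$. For any envelope, Algorithm~\ref{alg:dyn} generates a trajectory with exactly the law of the heat-bath chain. Its expected cost, apart from Step~4, is
\begin{equation}\label{eq:cost}
 \OO\big((|\Lambda|+N)\LL^3+\LL^8(D_0+\LL T)\big).
\end{equation}
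With the standard choice, \eqref{eq:cost} bounds the whole expected cost.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tree}(b), Step~4 is exact rejection sampling from $F_Y$. The pushes are determined by the trajectory, so \eqref{eq:cost} follows from Theorem~\ref{thm:push} and the costs in Lemma~\ref{lem:tree}. With the standard choice, each trial is accepted with probability at least $e^{-4}$ and has expected cost $\OO(J^2)$. By Wald's identity, Step~4 then costs $\OO(TJ^2)$ in total.
\end{proof}

\subsection{Analysis of Algorithm~\ref{alg:anneal}}

\begin{theorem}\label{thm:anneal}
Let $\beta>0$ and $\LL\ge J+\log(2+v_*)$. The output $X$ of Algorithm~\ref{alg:anneal} on $n$ sites satisfies $\E H(X)-H_*\le3\kappa N$. The expected cost is $\OO(n\LL^4+N\LL^{10})$.
\end{theorem}
\begin{proof}
Stage $i$ runs the chain with energy $2^{i-s}H$. The constant $\kappa$ of that chain is at most the original one. Let $d_i$ be the expectation of $2^{i-s}(H-H_*)$ at the start of stage $i$. Since $\max H-H_*\le\Theta\le2^s$, we have $d_0\le1$. By Proposition~\ref{prop:inc}, the same expectation is at most $e^{-2}d_i+\kappa N$ at the end of the stage. Hence $d_{i+1}\le2e^{-2}d_i+2\kappa N$, and by induction $d_i\le3\kappa N$ for all $i$. The end of stage $s$ gives the first claim.

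By Theorem~\ref{thm:dyn}, each stage costs $\OO(n\LL^3+N\LL^9)$. The constant is uniform because the inverse temperatures are all at most $\beta$. There are $s+1=\OO(\LL)$ stages.
\end{proof}

\section{Accuracy and running time of our proposed sampler}\label{sec:main}

We begin with the discrete gas. Let $\Phi$ be the ratio of the diameter of $\Omega$ to the least distance between two sites. The least distance can be found in time $\OO(n\log n)$, and we may take $J=\OO(1+\log\Phi)$.

\begin{theorem}\label{thm:disc}
Let $0<\beta\le2$ and $0<\eps\le\frac12$. Let $\Omega\subset\C$ and $v:\Omega\to\R$ be arbitrary, with $2\le N<n=|\Omega|$, and put
\[
 \LL=\log(n\Phi/\eps)+\log(2+\max v-\min v).
\]
Algorithm~\ref{alg:anneal}, followed by $T_\eps$ steps of Algorithm~\ref{alg:dyn} with the standard choice, returns a set whose law is within total variation distance $\eps$ of \eqref{eq:disc}. The expected cost is $\OO(n\LL^4+N\LL^{10})$.
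\end{theorem}
\begin{proof}
The accuracy follows from Theorem~\ref{thm:dyn} and Lemma~\ref{lem:mix}. We have $T_\eps=\OO(N\LL)$, and $D_0=\OO(N\LL)$ by Theorem~\ref{thm:anneal}. The cost follows from Theorems~\ref{thm:dyn} and \ref{thm:anneal}.
\end{proof}

\begin{theorem}[Solution of Gas Sampling for $\beta\le2$]\label{thm:main}
Let $0<\beta\le2$, and suppose that $V$ satisfies Assumption~\ref{as:V}. There are constants $N_0$ and $C$, depending only on $\beta$ and $V$, such that the following holds for $N\ge N_0$ and $e^{-N}\le\eps\le\frac12$. The law of the output of Algorithm~\ref{alg:main} is within total variation distance $\eps$ of \eqref{eq:gas}, and the expected cost is at most $CN\log^{10}(N/\eps)$.
\end{theorem}
\begin{proof}
Put $\LL=\log(N/\eps)$. For the grids \eqref{eq:grids} we may take $J=\OO(\LL)$ and $v_*=\OO(N)$. Thus $T=T_{\eps/2}=\OO(N\LL)$.

\emph{Accuracy.} By Lemmas~\ref{lem:tree}(a) and \ref{lem:env}, the function \eqref{eq:B} is an envelope. So Step~2 simulates the heat-bath chain on $\Omega$ exactly. By Lemma~\ref{lem:mix}, the law of $X_T$ is within $\eps/2$ of $\pi$.

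Let $q_0$ be the right side of \eqref{eq:gas}. Let $q_j$ be obtained from $q_0$ by replacing $z_1,\dots,z_j$ with $[z_1],\dots,[z_j]$, and multiplying by the indicator that these points lie in $\Omega$. Applied to an exact sample of $\pi$, Step~3 produces the density $q_N/\|q_N\|_1$. As a function of $z_j$ alone, $q_{j-1}$ is a nonnegative multiple of a function $F$ as in Section~\ref{sec:weighted}, and $q_j$ is the same multiple of $F^\flat$. Lemma~\ref{lem:grid} gives $\|q_j-q_{j-1}\|_1\le\frac\eps{4N}\|q_{j-1}\|_1$. Hence
\[
 \frac{\|q_N-q_0\|_1}{\|q_0\|_1}\le\Big(1+\frac\eps{4N}\Big)^N-1\le\frac\eps2 .
\]
The left side bounds the total variation distance between the normalizations of $q_N$ and $q_0$. The total error is therefore at most $\eps$.

\emph{Cost of the tree.} Use the same $J$ for $\Lambda$ and $\Omega$, so that $H$ has the same meaning for both. By Theorem~\ref{thm:anneal}, Step~1 costs $\OO(N\LL^{10})$, and
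\[
 \E H(X_0)\le\min_{X\subset\Lambda}H(X)+\OO(N\LL).
\]
To compare the minima over $\Lambda$ and $\Omega$, start from a minimizer in $\Omega$. Replace its particles one at a time, each by a maximizer of $F_Y$ over $\Lambda$, where $Y$ is the current set of the other particles. By Lemma~\ref{lem:env}, each replacement keeps the points distinct and increases $H$ by at most $\log2$. So the two minima differ by at most $N\log2$, and $D_0=\OO(N\LL)$ for the chain on $\Omega$. By \eqref{eq:cost}, maintaining the tree in Step~2 costs $\OO(N\LL^{10})$.

\emph{Cost of the proposals.} Each $\lambda\in\Lambda$ has the same number $m_0=\OO(K^2h^{-2})$ of points $z\in ha\Z^2$ with $|\lambda-z|_\infty\le Ka$. Thus $B$ is proportional to a mixture of two laws, with weights $m_0$ and $|\Omega|/N=\OO(h^{-2})$. The first draws $\lambda$ from $\wF$ and then one of these $m_0$ points uniformly. The second is uniform on $\Omega$. A draw costs $\OO(\LL^2)$. Evaluating $B(z)$ involves $\OO(K^2)$ sites, and so costs $\OO(\LL^4)$.

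A trial is accepted with probability $\sum_\Omega F_Y/\sum_zB(z)$. On the one hand, Lemma~\ref{lem:tree}(a) gives
\[
 \sum_zB(z)=2e^2Z\Big(m_0+\frac{|\Omega|}N\Big)=\OO\Big(K^2h^{-2}\sum_\Lambda F_Y\Big).
\]
On the other hand, the discs $\D(\lambda,a)$, $\lambda\in\Lambda$, have bounded overlap. So Lemmas~\ref{lem:grid} and \ref{lem:local} give
\[
 \sum_\Omega F_Y=(ha)^{-2}\int_\C F_Y^\flat\ge\tfrac12(ha)^{-2}\int_\C F_Y\ge c\,h^{-2}\sum_\Lambda F_Y
\]
for some $c=c(\beta,V)>0$. The expected number of trials per step is therefore $\OO(K^2)$, whatever the configuration. By Wald's identity, all proposals together cost $\OO(T\LL^6)=\OO(N\LL^7)$. Step~3 costs $\OO(N\log N)$.
\end{proof}

\begin{remark}\label{rem:beta}
The hypothesis $\beta\le2$ enters only through Lemma~\ref{lem:mix}. For any $\beta>0$, suppose that the heat-bath chain on the grid $\Omega$ mixes to error $\eps/2$ in $T\ge N$ steps. Running Algorithm~\ref{alg:main} with this $T$ then samples \eqref{eq:gas} to error $\eps$ in expected time $\OO(T\log^{10}(T/\eps))$, by the same proof. Bounding $T$ for $\beta>2$ remains open.
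\end{remark}

\appendix
\section{Proofs of two technical lemmas}\label{app}

\begin{proof}[\bf Proof of Lemma~\ref{lem:norm}]
Let $\varrho=\frac34r$ and write $g'(z)=\sum_{k\ge0}b_k(z-c)^k$, so that $\|g\|_Q=\varrho\sum_k|b_k|\varrho^k$. Part (a) holds because $Q\subset\D(c,\varrho)$.

For (b), the center $c'$ of a child satisfies
\[
 |c'-c|+\frac\varrho8\le\Big(\frac{7\sqrt2}{16}+\frac3{32}\Big)r<\varrho .
\]
If $b_k'$ are the coefficients of $g'$ at $c'$, the binomial theorem gives
\[
 \sum_k|b'_k|(\varrho/8)^k\le\sum_k|b_k|\big(|c'-c|+\varrho/8\big)^k\le\sum_k|b_k|\varrho^k .
\]
Now multiply by $\varrho/8$.

For (c), we have $\int_{\D(c,r)}|g'|^2=\pi\sum_k|b_k|^2r^{2k+2}/(k+1)$. By the Cauchy--Schwarz inequality,
\[
 \|g\|_Q^2\le\frac1\pi\sum_{k\ge0}(k+1)\Big(\frac9{16}\Big)^{k+1}\int_{\D(c,r)}|g'|^2=\frac{144}{49\pi}\int_{\D(c,r)}|g'|^2,
\]
and $144<49\pi$.

For (d), $x\notin3Q$ implies $|x-c|\ge\frac32r$. The series for $\psi_{x,Q}$ therefore converges on $\D(c,r)$, with real part $\beta\log|z-x|$. With $q=\varrho/|x-c|\le\frac12$, the two seminorms are $\beta\sum_{k\ge1}q^k\le2\beta q$ and $\beta\sum_{k>p}q^k\le\beta2^{-p}$.
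\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:local}]
Let $L$ bound the operator norm of the Hessian of $V$ within distance $3$ of $S$. For some $b\in\C$ and all $|\zeta-z|\le a$,
\[
 NV(\zeta)=NV(z)+\re\big(b(\zeta-z)\big)+e(\zeta),\qquad |e(\zeta)|\le\tfrac L2N|\zeta-z|^2\le\tfrac L2 .
\]
The function $g(\zeta)=f(\zeta)\exp\big(-[NV(z)+b(\zeta-z)]/\beta\big)$ is entire, and $F=|g|^\beta\exp(-e)$ on the disc. Since $|g|^\beta$ is subharmonic and $e(z)=0$,
\[
 F(z)\le\frac1{\pi a^2}\int_{\D(z,a)}|g|^\beta\le\frac{\exp(L/2)}{\pi a^2}\int_{\D(z,a)}F .
\]
Let $g_*=\sup_{\D(z,a)}|g|$. The Schwarz lemma gives $|g(z')-g(z)|\le2g_*\eta$, and so
\[
 \big||g(z')|^\beta-|g(z)|^\beta\big|\le\max\{1,\beta\}\,g_*^\beta(2\eta)^\gamma .
\]
Also $|\exp(-e(z'))-1|\le\frac L2\exp(L/2)\eta^2$ and $g_*^\beta\le\exp(L/2)\sup_{\D(z,a)}F$. These three bounds give the second inequality.
\end{proof}

\end{document}
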